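\documentclass[oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\title{Gr\"obner Cones and Denominators in Finite Cluster Type}
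\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mcA$ be a cluster algebra of finite cluster type with arbitrary frozen variables. Ilten and So proved that the compatibility degrees with a fixed cluster variable $v$ form a weight in the Gr\"obner cone $\mcC_\mcA$ of circular term orders. Their proof uses polygon models in the classical types and a computer in the exceptional types. We give a short proof that treats all types at once, by comparing orders of poles along $v=0$. It works directly from the definition of $\mcC_\mcA$ and does not use the known inequalities for this cone.
\end{abstract}
\maketitle

\section{Introduction}
The Pl\"ucker coordinates $x_{ij}$ of the Grassmannian $G(2,n)$ are indexed by the edges and diagonals of a convex $n$-gon. Choose a diagonal $D$, and give $x_{ij}$ weight one if $[i,j]$ crosses $D$ and weight zero otherwise. In every Pl\"ucker relation
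\[
x_{ik}x_{jl}=x_{ij}x_{kl}+x_{il}x_{jk}\qquad (i<j<k<l),
\]
neither term on the right is heavier than the left hand side. One can check this by drawing the possible positions of $D$, but there is also an algebraic reason. In the coordinates of a triangulation containing $D$, the weight of $x_{ij}$ is the order of its pole along $x_D=0$, and the poles of the two terms on the right cannot cancel. In this paper we follow the algebraic explanation.

Let $\mcA$ be a cluster algebra of finite cluster type and $I_\mcA$ the ideal of relations among its cluster and frozen variables. By work of Ilten, N\'ajera Ch\'avez, and Treffinger \cite{INT}, the products of incompatible cluster variables generate an initial ideal $I_\mcA^\times$ of $I_\mcA$. The weights producing this initial ideal fill out a Gr\"obner cone $\mcC_\mcA$. Crossing numbers are now replaced by the compatibility degrees $(v||y)$ of Fomin and Zelevinsky, so each cluster variable $v$ gives a weight $\omega_v=[(v||y)]_y$.

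We prove the following, with no restriction on the type, the rank of the exchange matrix, or the frozen variables.
\begin{enumerate}
\item Every $\omega_v$ lies in $\mcC_\mcA$ (Theorem \ref{thm:main}). This is the main theorem of Ilten and So \cite[Theorem 4.1.1]{IS}.
\item When any monomial in the cluster and frozen variables is expanded in extended cluster monomials, the largest $\omega_v$-weight that occurs is given by a closed formula (Proposition \ref{prop:max}). For exchange relations this specializes to \cite[Proposition 4.1.2]{IS}.
\item As in \cite{IS}, it follows that $\sum_v\omega_v$ is interior to $\mcC_\mcA$ and that \cite[Conjecture 6.2.9]{INT} holds (Corollaries \ref{cor:interior} and \ref{cor:derivation}).
\end{enumerate}
We do not revisit the descriptions of the rays and lineality spaces of $\mcC_\mcA$ that are also given in \cite{IS}.

The proof in \cite{IS} starts from inequalities for $\mcC_\mcA$ found in \cite[Corollary 5.3.2]{INT}. These are verified by counting crossings in types $A_n$, $B_n$, $C_n$, $D_n$, and by machine in the five exceptional types; the authors raise the question of a uniform proof. Our argument has two steps. First, $(v||y)$ is a pole order in a suitable bipartite seed. Second, in such a seed the lowest terms of different cluster monomials are different, so they do not cancel. We quote only the foundational results of Fomin and Zelevinsky on finite type, and the fact that extended cluster monomials form a basis. The latter is already implicit in the existence of a term order with initial ideal $I_\mcA^\times$.

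Both steps have precedents. The closest earlier work is that of Ceballos and Pilaud \cite{CP}, who identify compatibility degrees with denominator exponents in every seed. Reading and Stella \cite{RS} study how denominators change with the initial seed and relate this to highest powers in Laurent expansions. Lemmas \ref{lemma:tau} and \ref{lemma:pole} are special cases of these results. We prove them from scratch, using a divisibility argument of the kind found in \cite[\S4]{BFZ}. The lowest term argument is the one behind the linear independence of cluster monomials in finite type, cf.~\cite[Theorem 11.2]{FZ4}. For denominator vectors as tropical points see \cite{CSL}, and for an approach to $\mcC_\mcA$ by $\mathbf{g}$-vectors in the full rank case see \cite{Bos}. One could also reach Theorem \ref{thm:main} by combining \cite{CP} with the recursion for denominator vectors \cite[(7.7)]{FZ4} and the inequalities of \cite{INT}. We use none of these three results.

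In \S\ref{sec:prelim} we fix notation and state the results that we quote. In \S\ref{sec:approach} we reduce the theorem to Proposition \ref{prop:max}. The two steps above are carried out in \S\ref{sec:denominators} and \S\ref{sec:lowest}, and the corollaries appear in \S\ref{sec:consequences}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Cluster Basics}\label{sec:cluster}
We follow the conventions of \cite[\S2.1]{IS}. Thus $\KK$ is a field of characteristic zero, and $\mcA$ is a skew-symmetrizable cluster algebra of geometric type over $\KK$ whose frozen variables are not inverted. We assume throughout that its set $\mcV$ of cluster variables is finite. Let $\mcW$ be the set of frozen variables and $\LL=\KK(\mcW)$. A \emph{cluster monomial} is a monomial in the variables of one cluster. An \emph{extended cluster monomial} is a cluster monomial times a monomial in $\mcW$. We write $[a]_+=\max\{a,0\}$.

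Consider a seed $\Sigma$ with cluster $\bx=(x_1,\ldots,x_n)$ and $n\times n$ exchange matrix $B=(b_{ij})$. Its Cartan counterpart has entries $a_{ii}=2$ and $a_{ij}=-|b_{ij}|$ for $i\neq j$. We call $\Sigma$ \emph{bipartite} if $(a_{ij})$ is a Cartan matrix of finite type and every index is a source or a sink, that is, $b_{ij}b_{ik}\geq 0$ for all $1\leq i,j,k\leq n$. The algebra $\mcA$ has such a seed by \cite[Theorem 1.8]{FZ2}. We fix one, $\Sigma_0$, together with a partition $\{1,\ldots,n\}=I_+\sqcup I_-$ such that each edge of the Dynkin diagram joins $I_+$ to $I_-$. Every bipartite seed used below has the same Cartan counterpart as $\Sigma_0$.

In a bipartite seed, the exchange relation in direction $j$ is
\begin{equation}\label{eqn:P}
x_jx_j'=P_j,\qquad P_j=p_j+q_j\prod_{i\neq j}x_i^{-a_{ij}},
\end{equation}
where $p_j,q_j$ are monomials in $\mcW$. As an element of $\LL[\bx]$, the polynomial $P_j$ has non-zero constant term. For $j\in I_\eps$ it involves only variables indexed by $I_{-\eps}$.

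Mutation at a source or sink $k$ changes $B$ only by negating its $k$th row and column, and it does not affect $P_j$ if $a_{kj}=0$. Mutating once at each $j\in I_\eps$ therefore replaces these $x_j$ by $x_j'=P_j/x_j$ and replaces $B$ by $-B$. The result is again a bipartite seed, which we call $\mu_\eps\Sigma$.

\subsection{Compatibility Degree and Root Systems}\label{sec:root}
Let $\Phi$ be the root system of $(a_{ij})$, with simple roots $\alpha_1,\ldots,\alpha_n$. We identify its root lattice with $\ZZ^n$ by writing $\beta=\sum\beta_i\alpha_i$. The set $\Phi_{\geq-1}$ consists of the positive roots and the $-\alpha_i$. For $\eps=\pm$, define $\tau_\eps$ by
\[
(\tau_\eps\beta)_i=\begin{cases}
-\beta_i-\sum_{j\neq i}a_{ij}[\beta_j]_+ & i\in I_\eps,\\
\beta_i & i\notin I_\eps.
\end{cases}
\]
These maps permute $\Phi_{\geq -1}$, and each orbit of the group $\langle\tau_+,\tau_-\rangle$ in $\Phi_{\geq -1}$ contains some $-\alpha_k$ \cite[Proposition 2.4, Theorem 2.6]{FZY}. The \emph{compatibility degree} is the $\langle\tau_+,\tau_-\rangle$-invariant function on pairs from $\Phi_{\geq-1}$ with
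\[
(-\alpha_k||\beta)=[\beta_k]_+,
\]
see \cite[\S3.1]{FZY}. Two roots are \emph{compatible} if their compatibility degree is zero; this relation is symmetric.

\begin{theorem}[Fomin and Zelevinsky]\label{thm:FZ}
Let $\Sigma$ be a bipartite seed with cluster $\bx$.
\begin{enumerate}
\item\label{FZ:denom} There is a bijection $d=d^\Sigma:\mcV\to\Phi_{\geq-1}$ with $d(x_i)=-\alpha_i$ such that every $y\in\mcV$ equals $\bx^{-d(y)}$ times a polynomial in $\LL[\bx]$ with non-zero constant term \cite[Theorem 1.9]{FZ2}.
\item\label{FZ:complex} A subset of $\mcV$ is contained in a cluster if and only if its image under $d$ consists of pairwise compatible roots \cite[Theorem 1.13]{FZ2}.
\item\label{FZ:unique} Each element of $\ZZ^n$ is, in exactly one way, a sum of pairwise compatible elements of $\Phi_{\geq-1}$, with repetitions allowed \cite[Theorem 3.11]{FZY}.
\end{enumerate}
\end{theorem}

If $\Phi$ is reducible, the quoted statements apply to each component separately, and roots from different components are compatible. For $v,y\in\mcV$ one sets
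\[
(v||y)=\big(d^{\Sigma_0}(v)\,||\,d^{\Sigma_0}(y)\big),
\]
and $(v||y)=0$ for $y\in\mcW$. This is a non-negative integer, and it vanishes exactly when $v$ and $y$ lie in a common extended cluster.

\subsection{The Gr\"obner Cone}\label{sec:groebner}
Let $\KK[\bz]$ be the polynomial ring with one variable $z_y$ for each $y\in\mcV\cup\mcW$, and let $I_\mcA$ be the kernel of the map $\KK[\bz]\to\mcA$, $z_y\mapsto y$. For $\gamma\in\ZZ_{\geq0}^{\mcV\cup\mcW}$ we denote the image of $\bz^\gamma$ by $\bu^\gamma$. Let $I_\mcA^\times$ be the ideal generated by those $z_vz_w$ for which no cluster contains both $v,w\in\mcV$.

Given $\omega\in\RR^{\mcV\cup\mcW}$, the \emph{weight} of $\bz^\gamma$ is $\omega\cdot\gamma$. The initial form $\In_\omega(f)$ is the sum of the terms of $f$ of largest weight, and $\In_\omega(I_\mcA)$ is generated by the initial forms of the elements of $I_\mcA$.

\begin{definition}
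The \emph{Gr\"obner cone} $\mcC_\mcA$ is the closure of
$\{\omega\in\RR^{\mcV\cup\mcW} : \In_\omega(I_\mcA)=I_\mcA^\times\}$.
\end{definition}

Call $\gamma$ \emph{standard} if $\bz^\gamma\notin I_\mcA^\times$. By Theorem \ref{thm:FZ}\eqref{FZ:complex}, the standard exponents are those of the extended cluster monomials.

\begin{theorem}[{\cite[Theorem 4.3.1]{INT}}]\label{thm:basis}
The extended cluster monomials form a $\KK$-basis of $\mcA$.
\end{theorem}

\noindent The field in \cite{INT} is algebraically closed. This makes no difference here, since $\mcA$ and its cluster variables are obtained from $\mathbb{Q}$ by extension of scalars. For every $\gamma$ we thus have a unique expansion
\begin{equation}\label{eqn:expansion}
\bu^\gamma=\sum_{\eta\in S(\gamma)}c_{\gamma\eta}\,\bu^\eta,\qquad c_{\gamma\eta}\in\KK\setminus\{0\},
\end{equation}
where $S(\gamma)$ is a finite non-empty set of standard exponents. We will use the usual criterion for recognizing an initial ideal.

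\begin{lemma}\label{lemma:criterion}
If $\omega\cdot\eta<\omega\cdot\gamma$ for all non-standard $\gamma$ and all $\eta\in S(\gamma)$, then $\In_\omega(I_\mcA)=I_\mcA^\times$.
\end{lemma}
\begin{proof}
For non-standard $\gamma$, the polynomial $\bz^\gamma-\sum c_{\gamma\eta}\bz^\eta\in I_\mcA$ has initial form $\bz^\gamma$. Hence $I_\mcA^\times\subseteq\In_\omega(I_\mcA)$. Conversely, take $0\neq f\in I_\mcA$ and replace each of its non-standard monomials by its expansion. The result is zero by Theorem \ref{thm:basis}. All newly introduced terms have smaller weight than $\In_\omega(f)$, so they cannot cancel a standard term of $\In_\omega(f)$. There is thus no such term, and $\In_\omega(f)\in I_\mcA^\times$.
\end{proof}

\section{Term Orders from Denominators}
\subsection{General Approach}\label{sec:approach}
For $v\in\mcV$, let $e_v\in\ZZ^{\mcV\cup\mcW}$ be the corresponding unit vector, and set
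\[
\omega_v=\big[(v||y)\big]_{y\in\mcV\cup\mcW},\qquad \omega_v'=\omega_v-e_v.
\]
The second vector is borrowed from \cite[\S4.4]{IS}.

\begin{theorem}\label{thm:main}
Let $\mcA$ be any cluster algebra of finite cluster type. Then $\omega_v\in\mcC_\mcA$ for every $v\in\mcV$. Moreover, $\In_\omega(I_\mcA)=I_\mcA^\times$ whenever $\omega=\sum_{v\in\mcV}t_v\omega_v$ with all $t_v>0$.
\end{theorem}

The theorem comes from the following formulas.

\begin{proposition}\label{prop:max}
For all $v\in\mcV$ and $\gamma\in\ZZ_{\geq0}^{\mcV\cup\mcW}$,
\begin{align}
\max_{\eta\in S(\gamma)}\omega_v'\cdot\eta&=\omega_v'\cdot\gamma,\label{eqn:max1}\\
\max_{\eta\in S(\gamma)}\omega_v\cdot\eta&=[\omega_v\cdot\gamma-\gamma_v]_+.\label{eqn:max2}
\end{align}
\end{proposition}

We postpone the proof of the proposition to \S\ref{sec:lowest} and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
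Let $\gamma$ be non-standard and $\eta\in S(\gamma)$. By \eqref{eqn:max2} we have $\omega_v\cdot\eta\leq\omega_v\cdot\gamma$ for every $v$. The inequality is strict if $v$ is one of two incompatible variables in the support of $\gamma$, because then $\gamma_v>0$ and $\omega_v\cdot\gamma>0$. So $\omega=\sum t_v\omega_v$ satisfies the hypothesis of Lemma \ref{lemma:criterion} when all $t_v>0$. Each $\omega_v$ is a limit of such weights.
\end{proof}

\subsection{Compatibility Degrees as Pole Orders}\label{sec:denominators}
For a non-zero Laurent polynomial $f\in\LL[\bx^{\pm1}]$, let $\ord_i(f)$ and $\deg_i(f)$ be the smallest and largest exponents of $x_i$ in $f$. Both are additive on products. In a bipartite seed, $d(y)_i=-\ord_i(y)$ for $y\in\mcV$, and \eqref{eqn:P} gives
\[
\ord_i(P_j)=0,\qquad \deg_i(P_j)=-a_{ij}\qquad (i\neq j).
\]

\begin{lemma}\label{lemma:tau}
If $\Sigma$ is bipartite, then $d^{\mu_\eps\Sigma}=\tau_\eps\circ d^\Sigma$.
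\end{lemma}
\begin{proof}
Write $d=d^\Sigma$ and $d'=d^{\mu_\eps\Sigma}$. Fix $y\in\mcV$ and put $\beta=d(y)$. Let $J$ be $I_+$ or $I_-$. Collecting the terms of $y$ by their exponents in the variables indexed by $J$ gives
\begin{equation}\label{eqn:collect}
y=\sum_{r\in\ZZ^J}g_r\prod_{j\in J}x_j^{r_j}
=\sum_{r\in\ZZ^J}\Big(g_r\prod_{j\in J}P_j^{r_j}\Big)\prod_{j\in J}(x_j')^{-r_j},
\end{equation}
where the $g_r$ and $P_j$ involve only the $x_i$ with $i\notin J$. Since $y$ is also a Laurent polynomial in the seed mutated at $J$, each expression in large parentheses is a Laurent polynomial. Taking $J=I_\eps$ and using $\ord_i(P_j)=0$, we read off
\[
d'(y)_i=\deg_i(y)\quad (i\in I_\eps),\qquad d'(y)_i=\beta_i\quad(i\notin I_\eps).
\]

We claim that $\deg_i(y)\geq(\tau_\eps\beta)_i$ for $i\in I_\eps$. If $y$ belongs to $\bx$, both sides equal $-\beta_i$. Otherwise $\beta$ is a positive root. Now take $J=I_{-\eps}$ in \eqref{eqn:collect}, and let $g=g_r$ for $r=(-\beta_j)_{j\in J}$. By Theorem \ref{thm:FZ}\eqref{FZ:denom}, $g\neq0$ and $\ord_i(g)=-\beta_i$. We have seen that $g=h\prod_{j\in J}P_j^{\beta_j}$ for a Laurent polynomial $h$, and $\deg_i(h)\geq\ord_i(h)=-\beta_i$. Hence
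\[
\deg_i(y)\geq\deg_i(g)\geq-\beta_i-\sum_{j\in J}a_{ij}\beta_j=(\tau_\eps\beta)_i,
\]
as claimed.

Thus $d'(y)-\tau_\eps d(y)$ has non-negative coordinates for every $y\in\mcV$. These vectors add up to zero, since $d'$ and $\tau_\eps\circ d$ are both bijections $\mcV\to\Phi_{\geq-1}$. So they all vanish.
\end{proof}

\begin{lemma}\label{lemma:pole}
For each $v\in\mcV$ there is a bipartite seed, with $v=x_k$ for some $k$, in which $-\ord_k(\bu^\gamma)=\omega_v'\cdot\gamma$ for all $\gamma$.
\end{lemma}
\begin{proof}
Choose $\sigma\in\langle\tau_+,\tau_-\rangle$ taking $d^{\Sigma_0}(v)$ to some $-\alpha_k$. By Lemma \ref{lemma:tau}, the corresponding sequence of moves $\mu_\pm$ leads from $\Sigma_0$ to a bipartite seed with $d=\sigma\circ d^{\Sigma_0}$. In this seed $v=x_k$, and invariance under $\sigma$ gives
\[
(v||y)=(-\alpha_k||d(y))=[d(y)_k]_+\qquad(y\in\mcV).
\]
The only element of $\Phi_{\geq-1}$ with negative $k$th coordinate is $-\alpha_k$. So $-\ord_k(y)$ equals $(v||y)$ for $y\neq v$, including frozen $y$, and equals $-1$ for $y=v$. These are the entries of $\omega_v'$, and $\ord_k$ is additive.
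\end{proof}

\subsection{Lowest Terms}\label{sec:lowest}
\begin{proof}[Proof of Proposition \ref{prop:max}]
We work in the seed of Lemma \ref{lemma:pole} and extend $d$ additively to cluster monomials. By Theorem \ref{thm:FZ}, each cluster monomial $M$ is $\bx^{-d(M)}$ times a polynomial with non-zero constant term, and different cluster monomials have different vectors $d(M)$.

Group together the terms of \eqref{eqn:expansion} that differ only in frozen variables. This gives $\bu^\gamma=\sum c_MM$, a sum over distinct cluster monomials $M$ whose coefficients $c_M$ are non-zero polynomials in $\mcW$. By Lemma \ref{lemma:pole}, equation \eqref{eqn:max1} says that
\[
-\ord_k(\bu^\gamma)=\max_M d(M)_k.
\]
The inequality $\leq$ is clear. For the other, let $M_0$ be the term for which $d(M_0)$ is lexicographically largest, comparing $k$th coordinates first. The Laurent monomial $\bx^{-d(M_0)}$ occurs in $M_0$. It can occur in a term $M$ only if $d(M)\geq d(M_0)$ in every coordinate, which forces $M=M_0$. It therefore occurs in $\bu^\gamma$, and \eqref{eqn:max1} follows.

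Finally, every standard $\eta$ satisfies $\omega_v\cdot\eta=[\omega_v'\cdot\eta]_+$. Indeed, if $\eta_v=0$ then $\omega_v'\cdot\eta=\omega_v\cdot\eta\geq0$. If $\eta_v>0$ then the support of $\eta$ is compatible with $v$, so $\omega_v\cdot\eta=0$ and $\omega_v'\cdot\eta<0$. Applying $[\,\cdot\,]_+$ to \eqref{eqn:max1} now gives \eqref{eqn:max2}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{example}
In type $B_2$ with no frozen variables, the cluster variables are $x_1$, $x_2$ and
\[
x_3=\frac{1+x_2}{x_1},\quad x_4=\frac{x_1^2+(1+x_2)^2}{x_1^2x_2},\quad x_5=\frac{1+x_1^2+x_2}{x_1x_2},\quad x_6=\frac{1+x_1^2}{x_2}.
\]
For $v=x_1$, the denominators give $\omega_v=(0,0,1,2,1,0)$. In the exchange relation $x_2x_4=1+x_3^2$, both sides have largest weight $2$. In $x_1x_4=x_3+x_5$, which is not an exchange relation, the largest weight drops from $2$ to $1$. Both agree with \eqref{eqn:max2}.
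\end{example}

\subsection{Consequences}\label{sec:consequences}
An exchange relation $xx'=y_1+y_2$ is an instance of \eqref{eqn:expansion}. For $v\neq x,x'$, formula \eqref{eqn:max2} says that the $\omega_v$-weight of $xx'$ is the larger of the weights of $y_1$ and $y_2$. This is \cite[Proposition 4.1.2]{IS}. We finish with two further results of that paper.

\begin{corollary}[{\cite[Corollary 4.5.1]{IS}}]\label{cor:interior}
The weight $\omega=\sum_{v\in\mcV}\omega_v$ lies in the interior of $\mcC_\mcA$.
\end{corollary}
\begin{proof}
Let $U$ be the set of weights satisfying the inequalities of Lemma \ref{lemma:criterion} for the finitely many generators $\bz^\gamma=z_vz_w$ of $I_\mcA^\times$. It is open, and it contains $\omega$ by the proof of Theorem \ref{thm:main}. Starting from any non-standard monomial, repeatedly replace a factor $z_vz_w\in I_\mcA^\times$ by its expansion. Each step strictly lowers every weight in $U$. The process stops because $\omega$-weights are non-negative integers, and it ends in \eqref{eqn:expansion}. Hence Lemma \ref{lemma:criterion} applies to every element of $U$.
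\end{proof}

Let $\mcC_{\mathrm{ex}}$ be the cone generated by all $\gamma-\eta$, where $\bu^\gamma$ is the left hand side of an exchange relation and $\eta\in S(\gamma)$. It contains the cone $\mcC_{\mathrm{prim}}$ of \cite{IS}, which is generated by those differences coming from primitive terms. The following statement thus implies \cite[Conjecture 6.2.9]{INT}. Given \eqref{eqn:max1}, the argument is that of Ilten and So.

\begin{corollary}[{cf.~\cite[Corollary 4.4.1]{IS}}]\label{cor:derivation}
Let $v\in\mcV$. If the derivation $\bz^\zeta\,\partial/\partial z_v$ induces a non-zero map $I_\mcA^\times\to\KK[\bz]/I_\mcA^\times$, then $e_v-\zeta\notin\mcC_{\mathrm{ex}}$.
\end{corollary}
\begin{proof}
We must have $\zeta_v=0$, since otherwise the derivation maps $I_\mcA^\times$ into itself. Then $\omega_v'\cdot(e_v-\zeta)=-1-\omega_v\cdot\zeta<0$, whereas $\omega_v'$ is non-negative on $\mcC_{\mathrm{ex}}$ by \eqref{eqn:max1}.
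\end{proof}

\end{document}
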